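# Fréchet regression without entropy: optimal rates for every order of smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating a conditional Fréchet mean in an arbitrary separable Hadamard space. If the conditional density of the response is $\beta$-Hölder in a $p$-dimensional predictor, the rate is Stone's $n^{-\beta/(2\beta+p)}$ for every $\beta>0$, with a constant that does not depend on the space. Without an entropy condition, this was previously known only for $\beta\le2$. We show that this barrier is real for the standard methods: in spaces of phylogenetic trees, no Fréchet mean with weights determined by the predictors can pass it, and local polynomial Fréchet regression is not even uniformly consistent. Our proof also gives a transfer principle for general losses on compact spaces: regression from $n$ observations is no harder than the problem without predictors from $n^{2\beta/(2\beta+p)}$ observations.

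## 1. Introduction

Let $(X_i,Y_i)_{i\le n}$ be independent copies of $(X,Y)$, with $X\in[0,1]^p$ and $Y$ in a metric space $(\mathcal Y,d)$. Fréchet regression estimates
$$m(x)=\arg\min_{\omega\in\mathcal Y}\ \mathbb E[d^2(Y,\omega)\mid X=x].$$
For real responses and smoothness $\beta$, the optimal rate is $n^{-\beta/(2\beta+p)}$ [Sto80]. The basic theoretical question is whether this rate survives in a general response space. The best previous answers are of two kinds.

**With an entropy condition.** Petersen and Müller [PM19] obtained the rate for $\beta=2$, and Chen and Müller [CM22] gave uniform rates. Schötz [Sch22] obtained it for every $\beta$, for $p=1$ and a fixed design. These papers assume smooth conditional densities and a bound on the metric entropy of balls in $\mathcal Y$. The entropy bound deteriorates with the dimension. It fails in infinite-dimensional Hilbert space, and even in the Wasserstein space of an interval [IJP26].

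**Without an entropy condition.** Schötz [Sch26] obtained the rate for $\beta\le1$. Im and Kurisu [IK26] obtained it, with high probability, for $\beta\le1$ and $\beta=2$ at interior points. Both use nonnegative kernel weights.

Exploiting more smoothness calls for signed weights, which destroy the convexity behind the entropy-free arguments. In convex subsets of Hilbert spaces one can average linearly and then project, but general spaces offer no such device. Im and Kurisu list signed weights, uniform bounds and data-driven smoothing as open problems.

We remove the entropy condition for all $\beta$ (Theorem 1), uniformly and adaptively (Corollary 2). We extend the method to general losses (Theorem 3), and we prove that a new kind of estimator is necessary (Theorem 4).

## 2. Results

Our only geometric assumption is the variance inequality.

**(V)** $\mathcal Y$ is separable, and there is $\kappa\in(0,1]$ such that every probability measure $P$ with finite second moment has a point $\omega_P$ satisfying
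$$\int d^2(y,\omega)\,P(dy)\ge\int d^2(y,\omega_P)\,P(dy)+\kappa\, d^2(\omega,\omega_P)\qquad\text{for all }\omega\in\mathcal Y.$$

Separable Hadamard spaces satisfy (V) with $\kappa=1$ [Stu03, Prop. 4.4]. Condition (V) also holds for the spherical, Fisher–Rao and Bures–Wasserstein examples of [IK26], and for separable closed convex sets of circumradius less than $\pi/2$ in complete CAT(1) spaces [Sch26].

Let $\underline\beta$ be the largest integer strictly below $\beta$. For a function on $[0,1]^p$, let $\|\cdot\|_\beta$ be the maximum of the sup norms of its partial derivatives of order at most $\underline\beta$ and the $(\beta-\underline\beta)$-Hölder constants, with respect to $|\cdot|_\infty$, of those of order $\underline\beta$.

For $L\ge2$ and $\sigma>0$, let $\mathcal P_\beta(L,\sigma)$ be the class of laws with the following properties.

* **(P1)** $X$ has a density $f$ on $[0,1]^p$ with $1/L\le f\le L$.
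* **(P2)** $\mathbb P(Y\in dy\mid X=x)=\rho_y(x)P_Y(dy)$ for all $x$, where $P_Y$ is the law of $Y$ and $\|\rho_y\|_\beta\le G(y)$ for a measurable $G\ge1$.
* **(P3)** $\mathbb E\,G(Y)^2\le L^2$, and $\mathbb E[G(Y)^2d^2(Y,o)]\le\sigma^2$ for some unknown point $o$.

Condition (P2) is density smoothness of the kind used in [PM19, Sch22]. When $G$ is constant, (P3) is just a second moment bound. Allowing unbounded $G$ includes Gaussian location models, where one can take $G(y)=Ce^{C|y|}$. The design density need not be smooth.

Throughout, $\gamma=2\beta+p$. Estimators may be randomized and may depend on the parameters of the class.

**Theorem 1 (minimax rate).** *Assume (V). For every $\beta>0$, $x_0\in[0,1]^p$ and $n\ge3$ there is an estimator $\hat m$ such that, for every law in $\mathcal P_\beta(L,\sigma)$,*
$$\mathbb P\Big(d(\hat m,m(x_0))>C\sigma\,(z/n)^{\beta/\gamma}\Big)\le e^{-z}\qquad\text{for all }z\in[1,n],$$
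$$\mathbb E\,d^2(\hat m,m(x_0))\le C\sigma^2n^{-2\beta/\gamma}.$$
*The constant $C$ depends only on $p,L,\kappa$ and an upper bound for $\beta$.*

*Conversely, suppose $\mathcal Y$ contains a geodesic segment of length $\sigma/2$. For every estimator and every $z\in[2,n]$, some law in the class gives an error of at least $c\sigma(z/n)^{\beta/\gamma}$ with probability at least $e^{-z}$, where $c=c(\beta,p)>0$.*

The upper bound is the new statement. The converse is the classical two-point bound.

**Corollary 2 (uniform and adaptive estimation).** *Assume (V) and fix $0<\beta_0<\beta_1$. For large $n$ there is one estimator $\hat m(\cdot)$ such that, for every $\beta\in[\beta_0,\beta_1]$ and every law in $\mathcal P_\beta(L,\sigma)$, with probability at least $1-1/n$,*
$$\sup_{x\in[0,1]^p}d(\hat m(x),m(x))\le C\sigma\Big(\frac{\log n}{n}\Big)^{\beta/(2\beta+p)},\qquad C=C(p,L,\kappa,\beta_0,\beta_1).$$

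The next theorem uses no curvature assumption. Let $\mathcal Y$ and $\mathcal A$ be compact metric spaces and let $\ell:\mathcal A\times\mathcal Y\to[0,\infty)$ be continuous. The *excess risk* of an action $a$ under a law $P$ is $\int\ell(a,y)P(dy)-\min_{a'}\int\ell(a',y)P(dy)$.

**Theorem 3 (transfer principle).** *Let $A>0$ and $\alpha\in(0,1]$. Suppose that for each $N\ge0$ some rule based on $N$ independent draws has expected excess risk at most $A(N+1)^{-\alpha}$ under every law on $\mathcal Y$.*

*Then for all $\beta>0$, $x_0$, $n$ and $\delta\in(0,1)$ there is a rule $\hat a$ based on $(X_i,Y_i)_{i\le n}$ with the following property. If (P1) and (P2) hold with $G\equiv L$ and $\rho_y(x_0)\ge1/L$, then with probability at least $1-\delta$ the excess risk of $\hat a$ under $P_{Y\mid X=x_0}$ is at most*
$$CA\,\big(n^{2\beta/(2\beta+p)}\big)^{-\alpha},\qquad C=C(p,L,\beta,\alpha,\delta).$$

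The constant does not depend on the spaces or the loss. For example, any such bound for Fréchet means or medians in a compact metric space, including the Wasserstein space over a cube, transfers to regression. The effective sample size $n^{2\beta/\gamma}$ cannot be increased in general, as squared loss on $[0,1]$ shows.

A *weighted Fréchet estimator* is a minimizer of $\sum_iw_id^2(Y_i,\cdot)$, where the real weights $w_i$ depend only on $X_1,\dots,X_n$ and sum to one. Write $\nu=\sum_i\max(-w_i,0)$ for its total negative weight.

**Theorem 4 (the standard estimators fail).** *Let $n\ge2$ and let $\mathcal Y$ be the Billera–Holmes–Vogtmann space of unrooted trees with $2n^2+2$ leaves. For each $x_0$ there are two laws with uniform design, lying in $\mathcal P_\beta(2,2)$ for every $\beta$, with the following property. If $\mathcal R$ is the larger of the two mean squared errors at $x_0$ of a weighted Fréchet estimator, then:*

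1. *$\mathcal R\ge\frac14\mathbb E\nu^2-\frac1{2n^2}$.*
2. *For $n\ge n_0(p)$, $\mathcal R\ge c(p)\,n^{-4/(4+p)}$. If $x_0=0$, then $\mathcal R\ge c(p)\,n^{-2/(2+p)}$.*

Tree spaces are Hadamard, so Theorem 1 applies to all of them with one constant. Part 2 says that the rate of [IK26] is the best dimension-free rate that predictor-based weights can give, however smooth the model.

For local polynomial weights with bandwidth $h\to0$ and $nh^p\to\infty$, $\nu$ converges in probability to the integral of the negative part of the equivalent kernel. This integral is positive for degree at least two, and for degree one at the boundary. By part 1, the worst-case error of these estimators over tree spaces does not tend to zero.

**Scope.** Our estimator is obtained from a minimax theorem, and we do not claim an efficient algorithm. For $\beta\le2$, the smoothness conditions of [Sch26, IK26] allow models that (P2) excludes, such as moving atoms. Higher-order versions of those conditions are not treated here.

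### Idea of the proof

Put a prior on the model. An oracle who knows the truth could send a *message* consisting of correct nonnegative weights. This solves the problem, but conveys order $n$ nats of information.

After further observations, the predictive distributions with and without the message are close. We then replace the message by a synthetic weighted sample drawn from the first of them. The new message is almost as useful, but conveys much less information. Signed weights are used only to prove this loss of information, and are never minimized over.

We repeat this step along decreasing bandwidths. The errors form a convergent series, and the last message conveys so little that the statistician can simulate it without the oracle.

Several ingredients are classical. Lemma 6 is a stability argument in the style of [BE02, SSSS10], used for Fréchet means in [Esc24, Sch26, IK26]. Choosing a good time by the chain rule is familiar from [YB99, RT12]. Passing from a Bayesian information bound to a minimax bound follows the pattern of [BDKP15]. We also use the selection rules of [HS16, Lep90]. To my knowledge, the repeated replacement of the message is new.

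## 3. Learning from noisy signed weights

### 3.1 A discrete problem

Put
$$h=n^{-1/\gamma},\qquad k=nh^p=h^{-2\beta},\qquad h_j=2^jh.$$
Assume $h\le1/2$, and let $J$ be the largest integer with $h_J\le1/2$. For a constant $C_0\ge1$, set $B_j=C_0h_j^{-p}$ and $b_j=C_0h_j^\beta$.

Let $\mathsf Y\subset\mathcal Y$ be countable. An *instance* $\theta$ consists of a law $P_\theta$ of
$$O=(W_0,\dots,W_J,Y)\in(n^{-1}\mathbb Z)^{J+1}\times\mathsf Y$$
and functions $r_\theta,G_\theta$ on $\mathsf Y$. With $r=r_\theta(Y)$ and $G=G_\theta(Y)$, we require, for all $j$,
$$0\le r\le G,\qquad G\ge1,\qquad \mathbb E_\theta r=1,\qquad\mathbb E_\theta G^2\le L^2,\tag{1}$$
$$|W_j|\le B_j,\qquad\mathbb E_\theta[W_j^2\mid Y]\le B_jG,\qquad\big|\mathbb E_\theta[W_j\mid Y]-r\big|\le b_jG.\tag{2}$$
Thus each $W_j$ is a noisy, biased, signed version of the unknown weight $r$. The goal is to minimize
$$F_\theta(a)=\mathbb E_\theta[r\,\ell(a,Y)].$$
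We treat two cases together.

* **Case A.** $\mathcal A=\mathcal Y$ satisfies (V) and $\ell=d^2$. A point $o$ and a number $\tau>0$ are given, and instances must also satisfy $\mathbb E_\theta[G^2d^2(Y,o)]\le\tau^2$. Put $A=\tau^2$ and $\alpha=1$.
* **Case B.** We are in the setting of Theorem 3, and $\mathsf Y$ is finite. Instances must also satisfy $G\equiv L$ and $r\ge1/L$.

In this section, constants depend only on $C_0,p,L,\kappa,\alpha,\delta$ and an upper bound for $\beta$.

**Proposition 5.** *For each $\delta\in(0,1)$ there are $C$ and $n_0$ such that the following holds for $n\ge n_0$. Draw $\theta$ from any finitely supported prior on instances, and then draw $O_1,O_2,\dots$ independently from $P_\theta$. There is a randomized rule $\tilde a(O_1,\dots,O_n)$, depending on the prior, such that*
$$\mathbb P\big(F_\theta(\tilde a)-\min F_\theta>CAk^{-\alpha}\big)\le\delta.$$

### 3.2 Nonnegative weights

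**Lemma 6 (Case A).** *Let $(Y_i,Z_i)_{i\le N}$ be independent copies of a countably valued pair $(Y,Z)$ with $Z\ge0$ and $\mathbb EZ=1$. Put $F(\omega)=\mathbb E[Zd^2(Y,\omega)]$, and suppose $F(o)\le\tau^2$. Let $\hat\omega$ minimize $\sum_iZ_id^2(Y_i,\cdot)$ if $\sum_iZ_i\ge N/2$, and let $\hat\omega=o$ otherwise. Then*
$$\mathbb EF(\hat\omega)-\min F\le\frac{36}{\kappa^2N}\,\mathbb E\big[Z^2(\tau^2+d^2(Y,o))\big].$$

*Proof.* Let $E=\{\sum_{i=1}^NZ_i\ge N/2\}$. Add an independent pair $(Y_0,Z_0)$, and let $\omega^+$ minimize $\sum_{i=0}^NZ_id^2(Y_i,\cdot)$, with $\omega^+=o$ if all weights vanish. By exchangeability,
$$\mathbb E[Z_0d^2(Y_0,\omega^+)]=\frac1{N+1}\,\mathbb E\sum_{i=0}^NZ_id^2(Y_i,\omega^+)\le\min F.$$

Put $\Delta=Z_0\{d^2(Y_0,\hat\omega)-d^2(Y_0,\omega^+)\}$. On $E$,
$$\frac{\kappa N}2d^2(\hat\omega,\omega^+)\le\Delta\le2Z_0\,d(Y_0,\hat\omega)\,d(\hat\omega,\omega^+).$$
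The first inequality follows from (V) for the enlarged sample and the minimality of $\hat\omega$. The second follows from $u^2-v^2\le2u(u-v)$ and the triangle inequality. Hence, on $E$,
$$\Delta\le\frac{8Z_0^2d^2(Y_0,\hat\omega)}{\kappa N}\le\frac{16Z_0^2}{\kappa N}\{d^2(Y_0,o)+d^2(\hat\omega,o)\}.$$

On $E$, (V) also gives $d^2(\hat\omega,o)\le\frac2{\kappa N}\sum_{i=1}^NZ_id^2(Y_i,o)$. So $\mathbb E[1_Ed^2(\hat\omega,o)]\le2\tau^2/\kappa$. Since $(Y_0,Z_0)$ is independent of $(\hat\omega,1_E)$,
$$\mathbb E[1_EF(\hat\omega)]\le\min F+\frac{16}{\kappa N}\Big(\mathbb E[Z^2d^2(Y,o)]+\frac{2\tau^2}\kappa\mathbb EZ^2\Big).$$
Finally, Chebyshev's inequality gives $\mathbb P(E^c)F(o)\le4\tau^2\mathbb EZ^2/N$. Add the last two bounds. ∎

**Lemma 7 (Case B).** *Let $(Y_i,K_i)_{i\le N}$ be independent copies of $(Y,K)$, where $K\in\{0,1\}$ and $\mathbb P(K=1)=u>0$. Apply the rule assumed in Theorem 3 to the $Y_i$ with $K_i=1$. Its expected excess risk under the law of $Y$ given $K=1$ is at most $A(Nu)^{-\alpha}$.*

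*Proof.* Given the $K_i$, the retained points are independent draws from that law. Their number $T$ is binomial, so $\mathbb E(1+T)^{-1}\le1/(Nu)$. By Jensen's inequality, $\mathbb E(1+T)^{-\alpha}\le(Nu)^{-\alpha}$. ∎

### 3.3 Replacing a message

Fix the prior and write $D_t=(O_1,\dots,O_t)$. A *message at time $t$* is a countably valued random variable $U$ such that, given $(\theta,U,D_t)$, the observations $O_{t+1},O_{t+2},\dots$ are still independent with law $P_\theta$. Its *information* and *regret* are
$$I_t(U)=I(U;\theta\mid D_t),\qquad\Lambda_t(U)=\mathbb E\min_a\mathbb E[F_\theta(a)\mid U,D_t]-\mathbb E\min_aF_\theta(a),$$
where $I(\cdot\,;\cdot\mid\cdot)$ is conditional mutual information. The minima exist by (V) or by compactness.

The regret is the least expected excess risk of an action chosen from $(U,D_t)$. A message at time $t$ is also a message at any $t'\ge t$, and $\Lambda_{t'}(U)\le\Lambda_t(U)$.

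We use Bennett's function $\phi(u)=(1+u)\log(1+u)-u$ on $[-1,\infty)$. It is convex, and
$$\frac{\phi(u)}{u^2}=\int_0^1\frac{1-v}{1+uv}\,dv$$
is decreasing in $u$. Its values at $-1,0,1$ are $1$, $\frac12$ and $2\log2-1>\frac13$. Consequently
$$\phi(u)\le u^2,\qquad u^2\le3\phi(u)\ \ (0\le u\le1),\qquad\phi(u+v)\le2\phi(u)+v^2\ \ (u,v\ge0).\tag{3}$$
The last inequality follows from $\phi(u+v)\le\frac12\phi(2u)+\frac12\phi(2v)$.

The next lemma is the main step.

**Lemma 8.** *Let $U$ be a message at time $t$. Let $0\le j\le J$, and let $M,N$ be positive integers. There are a deterministic time $t'\in[t,t+M)$ and a message $U'$ at time $t'$ such that*
$$I_{t'}(U')\le\frac NM\,I_t(U)+\frac{L^2Nb_j^2}{2B_j},\qquad\Lambda_{t'}(U')\le\Lambda_t(U)+CA\Big(\frac{B_j}N\Big)^\alpha.$$

*Proof.* Write $B=B_j$ and $b=b_j$.

**Step 1: choose the time.** By the chain rule and data processing,
$$\sum_{i=t}^{t+M-1}I(U;O_{i+1}\mid D_i)=I(U;O_{t+1},\dots,O_{t+M}\mid D_t)\le I_t(U).$$
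Let $t'$ index the smallest summand. Write $D=D_{t'}$, and let $W$ and $Y$ be the $j$th weight and the response in $O_{t'+1}$. Then
$$I(U;Y\mid D)+I(U;W\mid D,Y)\le I_t(U)/M.\tag{4}$$

With $r=r_\theta(Y)$ and $G=G_\theta(Y)$, define
$$R=\mathbb E[r\mid U,D,Y],\qquad Q=\mathbb E[r\mid D,Y],\qquad\bar G=\mathbb E[G\mid D,Y].$$
Here $R$ and $Q$ are the predicted weights with and without the message. Both are nonnegative, $Q\le\bar G$, and $\bar G\ge1$. Also $R=0$ almost surely on $\{Q=0\}$. We measure their difference by
$$\Phi=\bar G\,\phi\big(|R-Q|/\bar G\big).$$

**Step 2: the predicted weights are close.** We claim that
$$\mathbb E\Phi\le2B\,I(U;W\mid D,Y)+L^2b^2.\tag{5}$$

Let $\mu_1$ and $\mu_0$ be the laws of $W$ given $(U,D,Y)$ and given $(D,Y)$, respectively. Let $\Delta$ be the mean of $\mu_1$ minus the mean of $\mu_0$. By (2), $|W|\le B$ and $\int w^2\,d\mu_0\le B\bar G$. Expanding the exponential gives, for real $\lambda$,
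$$\log\int e^{\lambda w/B}d\mu_0\le\frac\lambda B\int w\,d\mu_0+\frac{\bar G}B\big(e^{|\lambda|}-1-|\lambda|\big).$$
The Donsker–Varadhan inequality therefore yields
$$B\,\mathrm{KL}(\mu_1\|\mu_0)\ge\sup_\lambda\big\{\lambda\Delta-\bar G(e^{|\lambda|}-1-|\lambda|)\big\}=\bar G\,\phi(|\Delta|/\bar G).$$

Let $\xi=r-\mathbb E_\theta[W\mid Y]$, so that $|\xi|\le bG$. Since $U$ is a message, $\mathbb E[W\mid\theta,U,D,Y]=\mathbb E_\theta[W\mid Y]$. Hence
$$R-Q=\Delta+\Delta',\qquad\Delta'=\mathbb E[\xi\mid U,D,Y]-\mathbb E[\xi\mid D,Y].$$
We have $\mathbb E\Delta'^2\le\mathbb E\xi^2\le L^2b^2$. By (3) and $\bar G\ge1$,
$$\Phi\le2\bar G\,\phi(|\Delta|/\bar G)+\Delta'^2\le2B\,\mathrm{KL}(\mu_1\|\mu_0)+\Delta'^2.$$
Taking expectations proves (5).

**Step 3: define the new message.** Put $s=1/(6B)$. Given $(U,D,Y)$, draw
$$K\sim\mathrm{Poisson}\big(sQR/\bar G\big)\ \text{ in Case A},\qquad K\sim\mathrm{Bernoulli}\big(sR/(2L^2)\big)\ \text{ in Case B}.$$
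Let $U'=(Y_i',K_i')_{i\le N}$ consist of $N$ independent draws from the conditional law of $(Y,K)$ given $(U,D)$, made with fresh randomness. Then $U'$ is a message at time $t'$, and it is independent of $\theta$ given $(U,D)$.

**Step 4: bound its information.** Compare the law of $K$ with the reference law obtained by replacing $R$ by $Q$. The reference law depends only on $(D,Y)$. We show that the Kullback–Leibler divergence from it is at most $3s\Phi$.

In Case A the divergence is zero if $Q=0$. Otherwise it equals
$$\frac{sQ^2}{\bar G}\,\phi\Big(\frac{R-Q}Q\Big).$$
If $|R-Q|\le\bar G$, this is at most $s(R-Q)^2/\bar G\le3s\Phi$, by (3). If $|R-Q|>\bar G$, then $R>Q$. Since $Q\le\bar G$ and $\phi(u)/u^2$ decreases, the divergence is then at most $s\Phi$.

In Case B we have $\bar G=L$, $Q\ge1/L$ and $|R-Q|\le L$. Bounding the divergence by the $\chi^2$ divergence gives at most
$$\frac{s(R-Q)^2}{L^2Q}\le\frac{s(R-Q)^2}L\le3s\Phi.$$

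Mutual information is at most the average divergence from any reference law, so $I(U;K\mid D,Y)\le3s\,\mathbb E\Phi$. By data processing and the conditional independence of the $N$ draws,
$$I_{t'}(U')\le I(U';U\mid D)\le N\,I(U;Y,K\mid D)\le N\Big\{I(U;Y\mid D)+\frac{\mathbb E\Phi}{2B}\Big\}.$$
Now (4) and (5) give the first assertion.

**Step 5: bound its regret.** Put
$$\bar F(a)=\mathbb E[F_\theta(a)\mid U,D]=\mathbb E[R\,\ell(a,Y)\mid U,D],$$
and note that $\mathbb E[R\mid U,D]=1$. If an action $a'$ is chosen from $(U',D)$, then $\mathbb EF_\theta(a')=\mathbb E\bar F(a')$, because $U'$ is independent of $\theta$ given $(U,D)$. Since $\Lambda_{t'}(U)\le\Lambda_t(U)$, it suffices to find such an action with
$$\mathbb E[\bar F(a')-\min\bar F]\le CA(B/N)^\alpha.\tag{6}$$

In Case A put $Z=\bar GK/(sQ)$, with $Z=0$ if $Q=0$. This is a function of $(D,Y,K)$, so the corresponding weights $Z_i'$ can be computed from $(U',D)$. We have $\mathbb E[Z\mid U,D,Y]=R$. On $\{Q>0\}$,
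$$\mathbb E[Z^2\mid U,D,Y]=R^2+\frac{R\bar G}{sQ}.$$
Averaging over $U$ gives
$$\mathbb E[Z^2\mid D,Y]\le\mathbb E[r^2\mid D,Y]+\bar G/s\le7B\,\mathbb E[G^2\mid D,Y].$$
Thus $\mathbb E[Z^2(\tau^2+d^2(Y,o))]\le7B(L^2+1)\tau^2$.

Apply Lemma 6 to $(Y_i',Z_i')_{i\le N}$, conditionally on $(U,D)$. The objective in that lemma is $\bar F$, and $\bar F(o)\le\tau^2$. Taking expectations gives (6).

In Case B, conditionally on $(U,D)$, the event $K=1$ has probability $s/(2L^2)$. The law of $Y$ given this event has risk function $\bar F$. Lemma 7 gives (6). ∎

### 3.4 Proof of Proposition 5

**The first message.** At time $t=\lfloor n/2\rfloor$, let $U_{J+1}=(K_1,\dots,K_t)$. Given $(\theta,D_t)$, the $K_i$ are drawn independently, with law $\mathrm{Poisson}(r_\theta(Y_i))$ in Case A and $\mathrm{Bernoulli}(r_\theta(Y_i)/L)$ in Case B. The information and regret of this message satisfy
$$\mathcal I_{J+1}\le nL^2,\qquad\Lambda_t(U_{J+1})\le CAn^{-\alpha}.\tag{7}$$

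In Case A, comparison with $\mathrm{Poisson}(1)$ bounds the information by $t\,\mathbb E(r-1)^2\le nL^2$. The regret bound is Lemma 6, applied given $\theta$ with $Z_i=K_i$, since $\mathbb E[K_i^2\mid\theta,Y_i]\le2G_\theta(Y_i)^2$. In Case B the information is at most $t\log2$, and the regret bound is Lemma 7.

**Iteration.** Let $C_1=2^\gamma L^2C_0$, and choose $\eta>0$ with $2^{\gamma+1}C_1\eta=\delta^2/2$. In particular, $2^{\gamma+1}\eta\le1$. For $j=J,J-1,\dots,0$, obtain $U_j$ from $U_{j+1}$ by Lemma 8, using the index $j$ and
$$M_j=\Big\lfloor\frac n{4(j+1)^2}\Big\rfloor,\qquad N_j=\lfloor\eta M_j\rfloor.$$
Since $\sum_jM_j\le n/2$, the final time $t_0$ is at most $n$. Since $J+1\le\log_2n$, for $n\ge n_0$ we have $N_j\ge\eta n/(16(j+1)^2)$ for all $j\le J$.

The information $\mathcal I_j$ of $U_j$ satisfies
$$\mathcal I_j\le\eta\,(\mathcal I_{j+1}+C_1nh_j^\gamma).$$
By (7) and $h_{J+1}>1/2$, we have $\mathcal I_{J+1}\le C_1nh_{J+1}^\gamma$. Downward induction gives, for $j\le J$,
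$$\mathcal I_j\le2^{\gamma+1}\eta\,C_1nh_j^\gamma\le C_1nh_j^\gamma.$$
Because $nh_0^\gamma=1$, it follows that $\mathcal I_0\le\delta^2/2$.

The final regret satisfies
$$\Lambda_{t_0}(U_0)\le CAn^{-\alpha}+CA\sum_{j\ge0}\Big(\frac{(j+1)^22^{-jp}}{nh^p}\Big)^\alpha\le CAk^{-\alpha}.$$
By Markov's inequality, after enlarging $C$, some action $a(U_0,D_{t_0})$ has excess risk at most $CAk^{-\alpha}$ with probability at least $1-\delta/2$.

**Removing the message.** Draw $\tilde U$ from the law of $U_0$ given $D_{t_0}$, using fresh randomness. This requires only the data and the prior. The divergence of the law of $(\theta,D_{t_0},U_0)$ from that of $(\theta,D_{t_0},\tilde U)$ is exactly $\mathcal I_0$. By Pinsker's inequality, their total variation distance is at most $\delta/2$. So $\tilde a=a(\tilde U,D_{t_0})$ has the required property. ∎

## 4. From the discrete problem to regression

### 4.1 Two reductions

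**Lemma 9.** *Consider a family of laws on a countable sample space. For each sample $D$, let $\mathcal L(D)$ be a finite nonempty set of permitted actions. For each parameter, declare some actions to be failures. Suppose every finitely supported prior admits a randomized rule with values in $\mathcal L(D)$ and average failure probability at most $\delta$. Then one such rule has failure probability at most $\delta$ for every parameter.*

*Proof.* The rules form a countable product of simplices, which is compact and convex. Each failure probability is affine in the rule, and is continuous by dominated convergence.

For a finite set $\Theta_0$ of parameters, the vectors of failure probabilities form a compact convex set. This set meets $(-\infty,\delta]^{\Theta_0}$, since otherwise a strictly separating hyperplane would give a prior contradicting the hypothesis. The finite intersection property completes the proof. ∎

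From now on we allow ourselves an independent *auxiliary sample* of size $n$. Splitting the data in half changes only the constants.

**Lemma 10.** *Assume (P1), (P2) and $\mathbb EG(Y)^2\le L^2$. Let $q:\mathcal Y\to\mathsf Y$ be measurable and let $\delta\in(0,1)$. From the auxiliary sample one can compute functions $W_0,\dots,W_J$ on $[0,1]^p$ such that, with probability at least $1-\delta$, the law of $(W_0(X),\dots,W_J(X),q(Y))$ satisfies (1) and (2) with*
$$r_\theta(q(Y))=\mathbb E[\rho_Y(x_0)\mid q(Y)],\qquad G_\theta(q(Y))=\mathbb E[G(Y)\mid q(Y)].$$
*The constant $C_0$ depends only on $p,L,\delta$ and an upper bound for $\beta$.*

*Proof.* We use local polynomial weights. Let $\psi(u)$ be the vector of monomials of degree at most $\underline\beta$, and let $\mathbf e=\psi(0)$. Put
$$\psi_j(x)=\psi\Big(\frac{x-x_0}{h_j}\Big)1\{|x-x_0|_\infty\le h_j\},\qquad\Gamma_j=h_j^{-p}\,\mathbb E[\psi_j(X)\psi_j(X)^\top].$$
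Since $h_j\le1/2$, the domain contains a cube of side $h_j$ with a vertex at $x_0$. By (P1) and linear independence of the monomials, all eigenvalues of $\Gamma_j$ are at least a known constant $\lambda>0$.

Let $\hat\Gamma_j$ be the empirical version of $\Gamma_j$ from the auxiliary sample. Then
$$\sum_j\mathbb E\|\hat\Gamma_j-\Gamma_j\|^2\le C\sum_j(nh_j^p)^{-1}\le Ch^{2\beta}.$$
So, with probability at least $1-\delta$, we have $\|\hat\Gamma_j-\Gamma_j\|\le Ch^\beta$ for all $j$. Work on this event.

Let $v_j$ be the least-norm minimizer of $|\hat\Gamma_jv-\mathbf e|$ over $|v|\le1/\lambda$. Comparison with $v=\Gamma_j^{-1}\mathbf e$ gives
$$|\Gamma_jv_j-\mathbf e|\le2\|\hat\Gamma_j-\Gamma_j\|/\lambda\le Ch^\beta.$$
Let $W_j(x)$ be $h_j^{-p}v_j^\top\psi_j(x)$, rounded towards zero to a multiple of $1/n$.

Given $Y=y$, the predictor has density $\rho_yf\le LG(y)$. Hence $|W_j|\le Ch_j^{-p}$ and $\mathbb E[W_j^2\mid Y=y]\le Ch_j^{-p}G(y)$.

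On $\{|x-x_0|_\infty\le h_j\}$, Taylor's theorem gives $\rho_y=c^\top\psi_j+O(G(y)h_j^\beta)$, for a vector $c$ with $|c|\le CG(y)$ and $c^\top\mathbf e=\rho_y(x_0)$. Therefore
$$\mathbb E[W_j\mid Y=y]=c^\top\Gamma_jv_j+O\big(G(y)h_j^\beta+1/n\big)=\rho_y(x_0)+O\big(G(y)h_j^\beta\big).$$
Also $0\le\rho_Y(x_0)\le G(Y)$ and $\mathbb E\rho_Y(x_0)=1$. Conditioning on $q(Y)$ and using Jensen's inequality gives (1) and (2). ∎

### 4.2 Proof of Theorem 3

By uniform continuity, choose a finite set $\mathsf Y$ and a measurable $q:\mathcal Y\to\mathsf Y$ with $|\ell(a,y)-\ell(a,q(y))|\le A/n$ for all $a,y$. Choose also a finite set $\mathcal A_0\subset\mathcal A$ such that every function $\ell(a,\cdot)$ is uniformly within $A/n$ of some $\ell(a',\cdot)$ with $a'\in\mathcal A_0$.

Apply Proposition 5 in Case B with $\delta/2$, and round its action into $\mathcal A_0$. Lemma 9 then gives one rule whose excess risk, for every instance, is at most $CAk^{-\alpha}$ with probability at least $1-\delta/2$.

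By Lemma 10, the transformed data form such an instance with probability at least $1-\delta/2$. Its objective $F_\theta$ is uniformly within $A/n$ of $\mathbb E[\ell(\cdot,Y)\mid X=x_0]$. Since $k=n^{2\beta/\gamma}\le n$, this proves the theorem for $n\ge n_0$. For smaller $n$, use the assumed rule with $N=0$ and Markov's inequality. ∎

### 4.3 Proof of Theorem 1

Write $m=m(x_0)$ and $F_x(\omega)=\mathbb E[\rho_Y(x)d^2(Y,\omega)]$. By (P3) and (V),
$$\mathbb Ed^2(Y,o)\le\sigma^2,\qquad F_x(o)\le\sigma^2,\qquad d(m(x),o)\le\sigma/\sqrt\kappa.\tag{8}$$

**Step 1: one rule for all instances in Case A.** Let $m_\theta$ minimize $F_\theta$, and put $t=\lfloor n/2\rfloor$. Let $\mathcal L(D_n)$ be the finite set of outputs of the rule of Lemma 6 on $Y_1,\dots,Y_t$, over all nonnegative integer weights with sum at most $100t$.

Fix a finitely supported prior. By Proposition 5 and (V), we have $d(\tilde a,m_\theta)\le C\tau k^{-1/2}$ with probability at least $0.99$.

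Let $a^*$ be the action used to prove (7). Its weights have expected sum $t$, and its expected excess risk is at most $C\tau^2/n$. By Markov's inequality and (V), with probability at least $0.98$,
$$a^*\in\mathcal L(D_n)\qquad\text{and}\qquad d(a^*,m_\theta)\le C\tau n^{-1/2}.$$
On this event, the point of $\mathcal L(D_n)$ nearest to $\tilde a$ is within $2d(\tilde a,m_\theta)+d(a^*,m_\theta)$ of $m_\theta$.

Lemma 9 now gives one rule which, for every instance, is within $C\tau k^{-1/2}$ of $m_\theta$ with probability at least $0.97$.

**Step 2: constant confidence.** Let $\mathsf Y$ be countable and dense, and choose a measurable $q$ with $d(y,q(y))\le\sigma/n$. Let $o'$ be the image under $q$ of one auxiliary response. By (8), $d(o',o)\le11\sigma$ with probability at least $0.99$. For such a fixed $o'$, Minkowski's inequality gives
$$\mathbb E[G(Y)^2d^2(q(Y),o')]\le(13L\sigma)^2.$$

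Apply Lemma 10 with $\delta=0.01$. With probability at least $0.98$, we obtain a Case A instance with centre $o'$ and $\tau=13L\sigma$. Apply the rule of Step 1 for this centre. There are only countably many centres and transformed samples, so the resulting estimator is measurable.

Minkowski's inequality also gives $|F_\theta^{1/2}-F_{x_0}^{1/2}|\le\sigma/n$. Hence $F_{x_0}(m_\theta)^{1/2}\le F_{x_0}(m)^{1/2}+2\sigma/n$. By (8) and (V), $\kappa d^2(m_\theta,m)\le8\sigma^2/n$.

We have therefore constructed an estimator satisfying
$$\mathbb P\big(d(\hat m,m)>C\sigma n^{-\beta/\gamma}\big)\le1/4.\tag{9}$$
For bounded $n$, the estimator $Y_1$ satisfies (9) by (8). So (9) is available for every $n\ge1$.

**Step 3: all confidence levels.** We use two selection rules.

* *Majority selection* [HS16]. From a list of points, choose one that minimizes the radius of a closed ball about it containing more than half the list. If more than half the list is within $\varepsilon$ of a point $y$, the chosen point is within $3\varepsilon$ of $y$. Indeed, its radius is at most $2\varepsilon$, and two majorities intersect.
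* *Lepski selection* [Lep90]. Given finitely many points $\hat m_i$ and increasing radii $\varepsilon_i$, choose $\hat m_i$ for the smallest $i$ such that $d(\hat m_i,\hat m_l)\le2\varepsilon_l$ for all $l\ge i$. If $d(\hat m_l,y)\le\varepsilon_l$ for all $l\ge i_0$, then $i_0$ qualifies, so the chosen point is within $3\varepsilon_{i_0}$ of $y$.

For each integer $1\le i\le n/8$, split the data into $8i$ blocks of nearly equal size. Apply (9) to each block and then majority selection. By Hoeffding's inequality, the result $\hat m_i$ is within $\varepsilon_i=C\sigma(i/n)^{\beta/\gamma}$ of $m$ with probability at least $1-e^{-i}$. Let $\check m$ be the Lepski selection from these points.

Let $\hat o$ be the majority selection from $Y_1,\dots,Y_n$. By (8) and a union bound over subsets,
$$\mathbb P\big(d(\hat o,o)>3u\sigma\big)\le(2/u)^n\qquad(u\ge2).\tag{10}$$
Choose a constant $C_2$ with $C_2\sigma\ge3\max_i\varepsilon_i+18\sigma+\sigma/\sqrt\kappa$. Output $\hat m=\check m$ if $n\ge8$ and $d(\check m,\hat o)\le C_2\sigma$. Otherwise output $\hat m=\hat o$.

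Let $z\in[1,n]$ and $i=\lceil z\rceil+1$. If $i\le n/8$, then (10) with $u=6$ shows that $d(\hat m,m)\le3\varepsilon_i$ outside an event of probability at most
$$\sum_{l\ge i}e^{-l}+3^{-n}\le e^{-z}.$$
If $i>n/8$, then $z>n/24$. We always have $d(\hat m,m)\le C\sigma+d(\hat o,o)$, so (10) with $u=6$ gives the deviation bound in this case too.

Integrating the deviation bound up to level $C\sigma$ contributes at most $C\sigma^2n^{-2\beta/\gamma}$ to the mean squared error. By the case $z=n$ and (10), larger levels contribute at most $C\sigma^2e^{-n}$ when $n\ge3$. This proves the upper bounds.

**Step 4: the lower bound.** Let $X$ be uniform, and let $Y$ take the two endpoints of the segment, with conditional probabilities $1-\mu(x)$ and $\mu(x)$. Then $m(x)$ lies at fraction $\mu(x)$ along the segment.

Take $H=(z/n)^{1/\gamma}$ and a smooth compactly supported function $\chi$ with $\chi(0)=1$. Put
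$$\mu_0\equiv\tfrac12,\qquad\mu_1(x)=\tfrac12+cH^\beta\chi\big((x-x_0)/H\big).$$
For small $c$ we have $\|\mu_1-\frac12\|_\beta\le1/6$, so both laws lie in the class, with $G\equiv2$. For small $c$ the divergence between the two sample laws is also at most $Cc^2nH^\gamma\le z/4$.

The two targets are $c\sigma H^\beta/2$ apart. By the Bretagnolle–Huber inequality [Tsy09, Thm. 2.2], under one of the laws any estimator errs by at least half this distance with probability at least $\frac14e^{-z/4}\ge e^{-z}$. ∎

### 4.4 Proof of Corollary 2

Add the inequalities (V) for $F_x$ and $F_{x'}$. By (P2), (P3) and (8),
$$2\kappa\,d^2(m(x),m(x'))\le(F_x-F_{x'})(m(x'))+(F_{x'}-F_x)(m(x))\le C\sigma^2|x-x'|_\infty^{\min(\beta,1)}.$$
It therefore suffices to estimate $m$ on a grid of mesh $n^{-1/\min(\beta_0,1)}$ and use the nearest grid point. This adds an error of at most $C\sigma n^{-1/2}$, and the grid has polynomially many points.

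At each grid point, compute the estimator of Theorem 1 for the class $\mathcal P_{\beta'}(pL,p\sigma)$, for every $\beta'=\beta_0+i/\log n\le\beta_1$ with $i=0,1,\dots$. This class contains $\mathcal P_\beta(L,\sigma)$ whenever $\beta'\le\beta$. With $z=C\log n$, a union bound shows that the deviation bounds for all grid points and all $\beta'\le\beta$ hold together with probability at least $1-1/n$.

Apply Lepski selection at each grid point, in order of decreasing $\beta'$. The largest $\beta'\le\beta$ is within $1/\log n$ of $\beta$. Since $\beta\mapsto\beta/(2\beta+p)$ is 1-Lipschitz, this changes the rate by at most a constant factor. ∎

## 5. Proof of Theorem 4

We use the following facts about tree space [BHV01]. It is a Hadamard space and a Euclidean cone with apex the star tree $0$. Writing $|y|=d(y,0)$, this means that
$$d^2(su,tv)=s^2+t^2-2st\cos\angle(u,v)\qquad(|u|=|v|=1,\ s,t\ge0).$$
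Each split of the leaves into two sets of size at least two defines a unit tree with one interior edge. Two splits are *compatible* if a side of one is disjoint from a side of the other. The angle between two distinct such trees is $\pi/2$ if their splits are compatible, and $\pi$ otherwise. Pairwise compatible splits span a convex Euclidean orthant.

Since the weights sum to one,
$$\sum_iw_id^2(Y_i,tv)=\sum_iw_i|Y_i|^2+t^2-2t\,\Sigma(v),\qquad\Sigma(v)=\sum_iw_i|Y_i|\cos\angle(Y_i,v).$$
Thus a minimizer $\hat m$ lies in a direction maximizing $\Sigma$, and
$$|\hat m|=\max\big\{0,\max_v\Sigma(v)\big\}.\tag{11}$$

Put $N=n^2$ and label the leaves $1,1',\dots,N,N',*,*'$. Let $y_a$ be the unit tree that splits off $\{a,a'\}$. For $S\subset\{1,\dots,N\}$, let $u_S$ be the unit tree that splits off $S\cup\{*,*'\}$. The $y_a$ are pairwise compatible, and
$$\cos\angle(y_a,u_S)=-1\{a\in S\}.$$

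**The first law.** Let $Y$ be uniform on $\{y_1,\dots,y_N\}$ and independent of $X$, so that $\rho\equiv1$. The responses lie in one orthant. Hence $m(x_0)$ is their Euclidean mean, and $|m(x_0)|=1/n$.

The $Y_i$ are distinct on an event that is independent of the design and has probability at least $1/2$. On that event, let $S$ be the set of labels of the responses with negative weight. Then $\Sigma(u_S)=\nu$, so $|\hat m|\ge\nu$ by (11). Therefore
$$\nu^2\le2d^2(\hat m,m(x_0))+2n^{-2}.$$
Taking expectations on the event gives
$$\mathbb E\nu^2\le4\mathcal R+2n^{-2},\tag{12}$$
which is part 1.

**The second law.** If $x_0\ne0$, put $g(x)=|x-x_0|_2^2/p$ and $s=2$. If $x_0=0$, put $g(x)=(x_1+\dots+x_p)/p$ and $s=1$. In both cases $0\le g\le1$, $g(x_0)=0$, and $\|g\|_\beta\le2$ for every $\beta$.

Let $Y=y_1$ with conditional probability $\mu(x)=\frac12+\frac14g(x)$, and let $Y=0$ otherwise. This law lies in every class $\mathcal P_\beta(2,2)$, and $m(x_0)=\frac12y_1$.

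Put $\hat\mu=\sum_iw_i1\{Y_i=y_1\}$. By (11), $\hat m=|\hat\mu|v$, where $v=y_1$ if $\hat\mu\ge0$ and $\angle(y_1,v)=\pi$ otherwise. In both cases $d(\hat m,m(x_0))=|\hat\mu-\frac12|$. Since $\mu(1-\mu)\ge3/16$, the bias–variance decomposition gives
$$\mathbb E\Big[\Big(\sum_iw_ig(X_i)\Big)^2+\sum_iw_i^2\Big]\le16\,\mathcal R.\tag{13}$$

**Combining the two laws.** Put $\varepsilon=n^{-s/(2s+p)}$ and $T=\#\{i:g(X_i)\le4\varepsilon\}$. Then $\mathbb ET\le Cn\varepsilon^{p/s}=C\varepsilon^{-2}$. So $T\le2C\varepsilon^{-2}$ with probability at least $1/2$.

Suppose that $\nu\le\varepsilon$ and $|\sum_iw_ig(X_i)|\le\varepsilon$. Then $\sum_i\max(w_i,0)g(X_i)\le2\varepsilon$, so the points with $g(X_i)>4\varepsilon$ carry positive weight at most $1/2$. The other $T$ points carry positive weight at least $1/2$. By Cauchy–Schwarz, $\sum_iw_i^2\ge1/(4T)$.

Hence, whatever the weights, with probability at least $1/2$,
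$$\nu^2+\Big(\sum_iw_ig(X_i)\Big)^2+\sum_iw_i^2\ge c\varepsilon^2.$$
By (12) and (13), $20\mathcal R+2n^{-2}\ge c\varepsilon^2/2$. Since $\varepsilon^2\ge1/n$, part 2 follows for large $n$. ∎
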